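\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{Chow rings of exceptional Grassmannians\\ and curves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan and Zhao used a computer to present the integral Chow rings of seven
exceptional Grassmannians in terms of Schubert classes. We prove their seven
theorems by hand, with the same generators and relations. In type $E$ the
relations say that a parametrized curve lies on a Kleinian surface. They are
obtained by expanding one polynomial of degree at most five in one variable.

\medskip\noindent 2020 Mathematics Subject Classification: 14M15; 57T15, 14J26.
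\end{abstract}

\section{Introduction}

Let $G$ be a complex simple Lie group, and let $P_k$ be the maximal parabolic
subgroup attached to the node $k$ of its Dynkin diagram, in Bourbaki's
numbering. The Chow ring $A^*(G/P_k)$ of the \textsl{generalized
Grassmannian} $G/P_k$ is its integral cohomology with degrees halved, and the
Schubert classes form a basis of it. A classical problem asks for a
presentation of this ring whose generators are Schubert classes.

Duan and Zhao [DZ$_1$] solved the problem for the seven varieties below. Their
proof rests on tables of structure constants, null spaces and integral row
reductions produced by machine [DZ$_2$]. We give a proof in two steps.

\begin{quote}
a) One argument shows, for all five varieties of type $E$, that the Chow ring
is the coordinate ring of a scheme of curves on a Kleinian surface (Theorem
8). This gives generators and a complete set of relations over $\Z$.

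b) Restriction to smaller Grassmannians expresses these generators in Schubert
classes. The two cases of type $F_4$ follow by restriction from $E_6$.
\end{quote}

\noindent For $E_8/P_8$, for example, step a) amounts to comparing
coefficients of $\tau$ in
\[
(\tau q+z)^2=(q+u)^3+(h\tau+v)^5,\qquad q=\tau^2+a\tau+b .
\]

Write $\sigma[i_1\cdots i_r]\in A^r(G/P_k)$ for the Schubert class of the
reduced word $s_{i_1}\cdots s_{i_r}$. In each theorem $y_1=\sigma[k]$. In the
order below, the varieties are called $F_4/C_3{\cdot}S^1$,
$F_4/B_3{\cdot}S^1$, $E_6/A_6{\cdot}S^1$, $E_6/D_5{\cdot}S^1$,
$E_7/E_6{\cdot}S^1$, $E_7/D_6{\cdot}S^1$ and $E_8/E_7{\cdot}S^1$ in [DZ$_1$].

\head{Theorem 1.} \textsl{With $y_3=\sigma[321]$, $y_4=\sigma[4321]$,
$y_6=\sigma[324321]$, the ring $A^*(F_4/P_1)$ is the quotient of
$\Z[y_1,y_3,y_4,y_6]$ by}
\begin{align*}
r_3&=2y_3-y_1^3, & r_6&=2y_6+y_3^2-3y_1^2y_4,\\
r_8&=3y_4^2-y_1^2y_6, & r_{12}&=y_6^2-y_4^3 .
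\end{align*}

\head{Theorem 2.} \textsl{With $y_4=\sigma[3234]$, the ring $A^*(F_4/P_4)$ is
the quotient of $\Z[y_1,y_4]$ by}
\[
r_8=3y_4^2-y_1^8,\qquad r_{12}=26y_4^3-5y_1^{12}.
\]

\head{Theorem 3.} \textsl{With $y_3=\sigma[542]$, $y_4=\sigma[6542]$,
$y_6=\sigma[136542]$, the ring $A^*(E_6/P_2)$ is the quotient of
$\Z[y_1,y_3,y_4,y_6]$ by}
\begin{align*}
r_6&=2y_6+y_3^2-3y_1^2y_4+2y_1^3y_3-y_1^6, & r_9&=2y_3y_6-y_1^3y_6,\\
r_8&=3y_4^2-6y_1y_3y_4+y_1^2y_6+5y_1^2y_3^2-2y_1^5y_3, & r_{12}&=y_4^3-y_6^2 .
\end{align*}

\head{Theorem 4.} \textsl{With $y_4=\sigma[2456]$, the ring $A^*(E_6/P_6)$ is
the quotient of $\Z[y_1,y_4]$ by}
\[
r_9=2y_1^9+3y_1y_4^2-6y_1^5y_4,\qquad r_{12}=y_4^3-6y_1^4y_4^2+y_1^{12}.
\]

\head{Theorem 5.} \textsl{With $y_5=\sigma[24567]$, $y_9=\sigma[154234567]$,
the ring $A^*(E_7/P_7)$ is the quotient of $\Z[y_1,y_5,y_9]$ by}
\begin{align*}
r_{10}&=y_5^2-2y_1y_9,\\
r_{14}&=2y_5y_9-9y_1^4y_5^2+6y_1^9y_5-y_1^{14},\\
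r_{18}&=y_9^2+10y_1^3y_5^3-9y_1^8y_5^2+2y_1^{13}y_5 .
\end{align*}

\head{Theorem 6.} \textsl{With $y_4=\sigma[2431]$, $y_6=\sigma[265431]$,
$y_9=\sigma[342765431]$, the ring $A^*(E_7/P_1)$ is the quotient of
$\Z[y_1,y_4,y_6,y_9]$ by}
\begin{align*}
r_9&=2y_9+3y_1y_4^2+4y_1^3y_6+2y_1^5y_4-2y_1^9,\\
r_{12}&=3y_6^2-y_4^3-3y_1^4y_4^2-2y_1^6y_6+2y_1^8y_4,\\
r_{14}&=3y_4^2y_6+3y_1^2y_6^2+6y_1^2y_4^3+6y_1^4y_4y_6+2y_1^5y_9-y_1^{14},\\
r_{18}&=5y_9^2+29y_6^3-24y_1^6y_6^2+45y_1^2y_4y_6^2+2y_1^9y_9 .
\end{align*}

\head{Theorem 7.} \textsl{With $y_6=\sigma[345678]$,
$y_{10}=\sigma[1542345678]$, $y_{15}=\sigma[543176542345678]$, the ring
$A^*(E_8/P_8)$ is the quotient of $\Z[y_1,y_6,y_{10},y_{15}]$ by}
\begin{align*}
r_{15}&=2y_{15}-16y_1^5y_{10}-10y_1^3y_6^2+10y_1^9y_6-y_1^{15},\\
r_{20}&=3y_{10}^2+10y_1^2y_6^3+18y_1^4y_6y_{10}-2y_1^5y_{15}-8y_1^8y_6^2
 +4y_1^{10}y_{10}-y_1^{14}y_6,\\
r_{24}&=5y_6^4+30y_1^2y_6^2y_{10}+15y_1^4y_{10}^2-2y_1^9y_{15}
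 -5y_1^{12}y_6^2+y_1^{14}y_{10},\\
r_{30}&=y_{15}^2-8y_{10}^3+y_6^5-2y_1^3y_6^2y_{15}+3y_1^4y_6y_{10}^2
 -8y_1^5y_{10}y_{15}+6y_1^9y_6y_{15}\\
&\quad-9y_1^{10}y_{10}^2-y_1^{12}y_6^3-2y_1^{14}y_6y_{10}-3y_1^{15}y_{15}
 +8y_1^{20}y_{10}+y_1^{24}y_6-y_1^{30}.
\end{align*}

In \S2 we collect the Schubert calculus that is needed, and in \S3 an
algebraic lemma. The surfaces are constructed in \S4. Steps a) and b) occupy
\S5 and \S6. In \S7 we compare the proof with earlier ones and credit its
sources, chiefly the work of Shioda, Eguchi--Warner--Yang and Shepherd-Barron.

\section{Schubert calculus in low degrees}

\textbf{2.1. Standard facts.} Let $X=G/P_k$ and $h=y_1$. The fixed points of a
maximal torus correspond to the weights $\mu\in W\omega_k$. If
$\mu=s_{i_1}\cdots s_{i_r}\omega_k$ with $r=l(\mu)$ minimal and
$I=i_1\cdots i_r$, let $X[I]$ be the corresponding Schubert variety of
dimension $r$. The classes $\sigma_\mu=\sigma[I]$ are the basis dual to the
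$X[I]$. Chevalley's formula [C] is
\begin{equation}\label{chev}
h\,\sigma_\mu=\sum\langle\mu,\beta^\vee\rangle\,\sigma_{s_\beta\mu}
\qquad(\beta>0,\ l(s_\beta\mu)=l(\mu)+1).
\end{equation}
In every simply laced instance below, the right side is the sum of the
$\sigma_{\mu-\alpha_i}$ with $\alpha_i$ simple and
$\mu-\alpha_i\in W\omega_k$. A root is written as its string of coefficients
in the simple roots. We also use the following facts.

\begin{itemize}
\item A product of Schubert classes is nonnegative on every subvariety of the
matching dimension.
\item On the Grassmannian of a subdiagram containing $k$, the class
$\sigma[I]$ restricts to $\sigma[I]$ if $I$ lies in the subdiagram, and to $0$
otherwise.
\item Multiplication by $h^j$ is injective on $A^r(X)$ if $2r+j\le\dim X$
(hard Lefschetz).
\item The Poincar\'e polynomial of $X$ is
$\prod(1-\theta^{d_i})/(1-\theta^{d_i'})$, where the $d_i$ and $d_i'$ are the
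degrees of the basic invariants of $W$ and of the stabilizer of $\omega_k$.
\end{itemize}

\textbf{2.2. The cone of lines.} Let $G$ have type $D$ or $E$, and let $k$ be
an end node. Delete $k$ from the diagram, and let $Z$ be the Grassmannian of
its former neighbour. It lies in $X$ as the orbit of the fixed point
$s_k\omega_k$ under the Levi subgroup. Define $\rho:A^r(X)\to A^{r-1}(Z)$ by
sending $\sigma[Ik]$ to $\sigma[I]$ if $k\notin I$, and to $0$ otherwise.

\head{Lemma 1.} \textsl{For classes $a,b$ of positive degree,
$a|_Z=h\rho(a)$ and $\rho(ab)=h\rho(a)\rho(b)$.}

\noindent\textbf{Proof.} If $k\notin I$, then $X[Ik]$ is the cone over $Z[I]$
with vertex at the base point. The union of these cones is the Thom space of
$\cO_Z(1)$. So $\rho$ is restriction to this space followed by the inverse of
the Thom isomorphism. Both formulas hold because the Euler class is $h$.
$\square$

\medskip
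Between two occurrences of a letter in such a word $I$, adjacent letters must
be used twice. Hence the shortest word containing $k$ twice runs from $k$ to
the branch node, through its other two neighbours, and back. These nodes form
a subdiagram $D_{m+1}$, and the Schubert variety is its quadric $Q^{2m}$. Thus
\textsl{$\rho$ is injective in degrees below $2m$, and a class of degree $2m$
is determined by its image under $\rho$ and its value on $Q^{2m}$.} On
$Q^{2m}$ each of the two Schubert classes of degree $m$ has square $1$ if $m$
is even, and $0$ if $m$ is odd.

\head{Lemma 2.} \textsl{The relation of lowest degree holds in each of
Theorems 3, 5, 6 and 7.}

\noindent\textbf{Proof.} For $E_6/P_2$ we have $Z=Gr(3,6)$ and $m=3$. The map
$\rho$ sends $y_3,y_4,y_6$ to the classes of the partitions $11$, $111$,
$311$. In the basis $32,221,311$, Pieri's rule shows that it sends
$y_3^2,\ h^2y_4,\ h^3y_3,\ h^6$ to
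\[
(1,2,1),\quad(0,1,1),\quad(2,3,3),\quad(5,5,6).
\]
So $\rho(r_6)=0$. On $Q^6$ we have $r_6=2h^3y_3-h^6=0$.

On $Gr(2,5)$, with nodes $1,3,4,2$, one has $\sigma[24]^2=\sigma[4234]$.
Adjoining the nodes $5$ and $6$ in turn, Lemma 1 gives
$\sigma[245]^2=\sigma[142345]$ and
\[
\sigma[2456]^2=\sigma[31423456]+\sigma[15423456]+\sigma[65423456].
\]
The product of this with $h$ is $2h\sigma[15423456]$. Adjoining $7$ gives
$y_5^2=2hy_9$ on $E_7/P_7$. Adjoining $8$ gives, for
$\bar y=\sigma[245678]=h^6-y_6$,
\[
\bar y^2=2h^2y_{10}+\sigma[876542345678]\quad\text{on }E_8/P_8 .
\]
Likewise, start from $\sigma[24]^2=\sigma[4254]$ on the nodes $2,4,5,6,7$, and
adjoin $3$ and $1$. We get $\sigma[243]^2=\sigma[642543]$, and then $y_4^2$ is
the sum of the four Schubert classes in $A^8(E_7/P_1)$. Formula (\ref{chev})
supplies the other columns of the following tables of coefficients.
\[
\begin{array}{c|cccc}
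E_7/P_1&h^8&h^4y_4&h^2y_6&y_4^2\\ \hline
1122210&9&3&2&1\\
1122111&5&2&1&1\\
1112211&7&3&1&1\\
0112221&2&1&0&1
\end{array}
\qquad
\begin{array}{c|cccc}
E_8/P_8&h^{12}&h^6\bar y&h^2y_{10}&\bar y^2\\ \hline
22343210&2&1&0&1\\
12343211&11&5&1&2\\
12243221&21&9&2&4\\
12233321&12&5&1&2
\end{array}
\]
On $E_7/P_1$ we find $r_9=2y_9-h\gamma$ with $\gamma=(1,-1,1,-1)$, and
$h\gamma=2\sigma_{1112210}=2y_9$. On $E_8/P_8$ we find
$r_{15}=2y_{15}-h^3\gamma$ with
$\gamma=16h^2y_{10}+10(\bar y^2-h^6\bar y)+h^{12}=(2,-3,3,-2)$, and
\begin{align*}
h\gamma&=-\sigma_{12343210}+\sigma_{12233221}-2\sigma_{11233321},\\
h^2\gamma&=-\sigma_{12243210}+\sigma_{12233211}+\sigma_{12232221}
-\sigma_{11233221},\\
h^3\gamma&=2\sigma_{12232211}=2y_{15}.\qquad\square
\end{align*}

\section{Complete intersections over the integers}

Let $S=\Z[\xi_1,\dots,\xi_n]$, $n\ge0$, be graded by $|\xi_i|=1$. The
\textsl{reduction} of an object over $S$ is the result of setting every
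$\xi_i=0$.

\head{Lemma 3.} \textsl{Let $\cR=S[z_1,\dots,z_r]/\langle
g_1,\dots,g_r\rangle$, with the $z_i$ and $g_i$ homogeneous of positive
degree. Suppose that over every algebraically closed field the reductions of
the $g_i$ have the origin as their only common zero.}

\textsl{a) $\cR$ is free over $S$. The degrees of a homogeneous basis are
counted by $\prod(1-\theta^{|g_i|})/(1-\theta^{|z_i|})$.}

\textsl{b) Let $n=0$, and let $A$ be a graded ring, free over $\Z$, with this
Poincar\'e polynomial. A graded ring map $\cR\to A$ that is onto in the top
degree is an isomorphism.}

\noindent\textbf{Proof.} Over every field the $\xi_i$ and $g_i$ form a regular
sequence. So the reduction of $\cR$ has the stated Hilbert series over every
field, and is free over $\Z$. Lifts of a basis generate $\cR$ over $S$, and
the Hilbert series of $\cR\otimes\mathbb Q$ shows that they are independent.

In b), the ring $\cR/p$ is an Artinian complete intersection for each prime
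$p$, so every nonzero ideal contains its component of top degree. Hence
$\cR/p\to A/p$ is injective, and it is bijective because the dimensions agree.
$\square$

\section{A family of del Pezzo surfaces}

\textbf{4.1. The equation.} From now on $n\in\{6,7,8\}$. Give the affine plane
coordinates $\xi,\eta$ of weights $1,3$, and put
\[
w=\eta-\xi^3,\qquad\psi=\prod(\xi-\xi_i),\qquad\zeta=\psi/w,\qquad
e=\xi_1+\dots+\xi_n .
\]
The closure of $w=0$ in $\PP^2_S$ is a cubic with a cusp at infinity. Let $Y$
be the blow-up of $\PP^2_S$ along $w=\psi=0$, let $\Gamma$ be the strict
transform of the cubic, and let $U=Y\setminus\Gamma$. Over the affine plane,
$U$ is the surface $w\zeta=\psi$, and $1/\zeta$ is a local equation of
$\Gamma$. So a function on $U$ with a pole of order $m$ along $\Gamma$ has a
\textsl{leading term} $\gamma(\xi)\zeta^m$.

\head{Lemma 4.} \textsl{We have $\cO(U)=S[t,x,y]/\langle f\rangle$, compatibly
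with base change, where $t,x,y,f$ are homogeneous and are described by the
table. Here $f_0$ is the reduction of $f$.}
{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l|l}
n&\text{leading terms}&\text{reductions of }t,x,y&\text{weights}&f_0\\ \hline
6&\zeta,\ -\xi\zeta,\ (\xi+e)\xi^2\zeta
&\eta^2/w,\ -\xi\eta^2/w,\ \eta^3/w&3,4,6&y^2-x^3-t^2y\\
7&\zeta,\ (\xi+e)\xi\zeta,\ \xi\zeta^2
&\xi\eta^2/w,\ \eta^3/w,\ \eta^5/w^2&4,6,9&y^2-x^3-t^3x\\
8&(\xi+e)\zeta,\ \zeta^2,\ \zeta^3
&\eta^3/w,\ \xi\eta^5/w^2,\ \eta^8/w^3&6,10,15&y^2-x^3-t^5
\end{array}
\]}

\noindent\textbf{Proof.} The sequence $w,\psi$ is regular over every
$S$-algebra. So the blow-up commutes with base change, $H^0(Y,\cO)=S$ and
$H^1(Y,\cO)=0$.

For $m\ge1$ the sheaf $\cO_\Gamma(3m)$ has no $H^1$. Its sections are the
polynomials in $\xi$ of degree at most $9m$ with no term $\xi^{9m-1}$, and
they map onto $S[\xi]/\psi^m$. Its subsheaf of sections divisible by $\psi^m$
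is $\cO_\Gamma(m\Gamma)$. This subsheaf therefore has no $H^1$, and its
sections have the basis
\[
\xi^i\zeta^m\quad(0\le i\le N-2),\qquad(\xi+me)\xi^{N-1}\zeta^m,
\qquad\text{where }N=(9-n)m .
\]
By induction $H^1(Y,\cO(m\Gamma))=0$, so each of these is the leading term of
a function. Thus $\cO(U)$ is free over $S$. The same argument over an
$S$-algebra shows that it commutes with base change.

After reduction, $\xi^i\eta^j/w^m$ is regular on $U$ if $i+j\le3m$ and
$i+3j\ge nm$, as one sees by substituting $\eta=\xi^3+w$. So the listed
reductions are regular. They generate the ring, because every basis element
above is then, up to sign, a monomial in their leading terms. They satisfy the
irreducible equation $f_0=0$, and $t,x$ are algebraically independent. Lift
the generators, with the stated leading terms, and then the relation. The
graded Nakayama lemma and freeness finish the proof. $\square$

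\medskip
For $n=7,8$, mark the objects for $n-1$ with a prime. The formula
$\zeta=(\xi-\xi_n)\zeta'$ defines a morphism $U'\to U$ over $S$. Hence $t,x,y$
are polynomials in $t',x',y'$. By the table, they reduce to
\begin{equation}\label{up}
(-x',\ y',\ t'y')\quad(n=7),\qquad\qquad(x',\ t'x',\ x'y')\quad(n=8).
\end{equation}

\textbf{4.2. Sections.} The monomials of $f-f_0$ in $t,x,y$ have smaller
weight than $f$. So $f$ is a Weierstrass polynomial
\[
y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6,\qquad a_i\in S[t],\quad\deg_t a_i<i .
\]
Let $\Sigma$ be a fibre of $f=0$ over an algebraically closed field $\Bbbk$,
with finitely many singular points. A \textsl{section} is a curve $x=x(t)$,
$y=y(t)$ on $\Sigma$ given by polynomials. The fibres of $t$ on $\Sigma$ are
integral, and the generic fibre is a regular Weierstrass cubic with its origin
removed. So $\mathrm{Cl}(\Sigma)$ is the group of $\Bbbk(t)$-points of this
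cubic. In particular \textsl{distinct sections have distinct classes}. As
$\Sigma$ is normal and rational, $\mathrm{Cl}(\Sigma)$ is finitely generated,
so \textsl{there are at most countably many sections}.

\medskip
\textbf{4.3. Lines and roots.} We use the standard description of del Pezzo
surfaces [M, Ch.~IV]. The Picard lattice of the plane blown up in $n$ points
has the basis $\ell,e_1,\dots,e_n$, and $\Gamma=3\ell-\sum e_i$. Define a
linear map $\chi$ from it to $S$ by $\chi(\ell)=0$, $\chi(e_i)=\xi_i$. It
embeds the root lattice $\Gamma^\perp$ of type $E_n$ in $S$. We take the
simple roots
\[
\alpha_1=\xi_2-\xi_1,\qquad\alpha_2=\xi_1+\xi_2+\xi_3,\qquad
\alpha_i=\xi_i-\xi_{i-1}\quad(i\ge3).
\]
Every root has a coefficient $\pm1$, so it is a prime element of $S$. The
classes $L$ with $L^2=-1$, $L\Gamma=1$ form the orbit $We_n$, and
$\chi(L)+e/(9-n)$ runs through $W\omega_n$.

Suppose that no root vanishes under a map $S\to\Bbbk$ to an algebraically
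closed field. On $Y_\Bbbk$, the value of $\chi$ on a divisor is the sum of the
$\xi$-coordinates of its intersection with $\Gamma$, provided it avoids the
cusp. An irreducible curve disjoint from $\Gamma$ would be a $(-2)$-curve, and
so would give a vanishing root. Hence $\Gamma$ is ample, $Y_\Bbbk$ is a del
Pezzo surface, and $U_\Bbbk$ is the smooth affine surface $f=0$, with class
group $\mathrm{Pic}(Y_\Bbbk)/\Z\Gamma$. Each class $L$ contains a smooth
rational curve, called a \textsl{line}. It meets $\Gamma$ once, transversally,
at $\xi=\chi(L)$.

\section{The Chow ring as a ring of curves}

\textbf{5.1. The ring $\cR$.} To each variety $X$ of type $E_n$ in Theorems
3--7 we attach a curve $(t,x,y)$ with parameter $\tau$ and unknown
coefficients:
\[
\begin{array}{lll}
(\mathrm I_6)&E_6/P_6:&(\tau,\ b-h\tau,\ c\tau+d),\\[2pt]
(\mathrm I_7)&E_7/P_7:&(\tau,\ a\tau+b,\ h\tau^2+c\tau+d),\\[2pt]
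(\mathrm{II})&E_6/P_2,\ E_7/P_1,\ E_8/P_8:&(h\tau+v,\ q+u,\ \tau q+z),
\quad q=\tau^2+a\tau+b.
\end{array}
\]
Suppose that $t=h\lambda+\mathrm{const}$, and that $x$ and $y$ are monic of
degrees $2$ and $3$ in $\lambda$. Then $(t,x,y)$ has the form (II) in exactly
one way, $\tau$ being the quotient of $y$ by $x$.

Let $\cR$ be the polynomial ring over $S$ in the unknowns, modulo the
coefficients of the polynomial $f(t,x,y)$ in $\tau$. In case (II) this
polynomial has degree at most $5$. There we expand it in the basis
$\tau q^2,q^2,\tau q,q,\tau,1$ and \textsl{divide the coefficient of $\tau$ by
$h$}. This is possible since $f\equiv f(h\tau+v,u,z)$ modulo $q$. The degrees
are as follows, where $m=2,3,5$ for $n=6,7,8$.
\[
\begin{array}{l|l|l}
&\text{unknowns}&\text{equations}\\ \hline
\mathrm I_6&h,c,b,d:\ 1,3,4,6&3,6,9,12\\
\mathrm I_7&h,a,c,b,d:\ 1,2,5,6,9&2,6,10,14,18\\
\mathrm{II}&h,a,v,b,u,z:\ 1,m,m+1,2m,2m,3m&m,2m,3m,4m,5m-1,6m
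\end{array}
\]

\head{Lemma 5.} \textsl{$\cR$ is free over $S$, and the degrees of a
homogeneous basis are counted by the Poincar\'e polynomial of $X$.}

\noindent\textbf{Proof.} The table gives the Poincar\'e polynomial of \S2.1.
By Lemma 3 it remains to show that the reduced equations have only the zero
solution over an algebraically closed field, which we may take to be
uncountable. The partial derivatives of $f_0$ show that, in every
characteristic, $f_0=0$ is singular only at the origin.

A solution with $h\ne0$ is a section. Rescaling it according to the weights
would give uncountably many sections, contrary to \S4.2. So $h=0$. In cases
(I) the remaining unknowns then vanish one after another. In case (II) the
equations say that $a=0$, that $b=-3u$, and that $f_0$ and its three partial
derivatives vanish at $(v,u,z)$. Again all the unknowns vanish. $\square$

\medskip
Let $\Omega\subset S$ be the set of the $\chi(L)$ in cases (I), and the set of
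roots in case (II). It is a translate of $W\omega_k$, so it indexes the fixed
points of $X$, and $\cR$ has rank $|\Omega|$.

\head{Lemma 6.} \textsl{Let $S\to\Bbbk$ be a map to an algebraically closed
field under which no root vanishes. Then the equations have pairwise distinct
solutions $C_\mu$ over $\Bbbk$, $\mu\in\Omega$, with $h=\mu$ on $C_\mu$.}

\noindent\textbf{Proof.} On a line $L$ choose an affine coordinate $\lambda$
with $\zeta/\lambda=1$ at $L\cap\Gamma$. Then $t,x,y$ restrict to polynomials
in $\lambda$. Their top terms come from the leading terms of Lemma 4 by
putting $\xi=\chi(L)$ and $\zeta=\lambda$. This settles cases (I), with
$h=\chi(L)$, and the case $n=8$, with $h=\chi(L)+e$.

In case (II) with $n=6,7$, write a root as $\mu=\chi(P)-\chi(Q)$ with $P,Q$
disjoint lines. This is possible for $\xi_2-\xi_1$, and $W$ is transitive on
the roots. Regard $P,Q$ as sections. Subtracting their equations gives
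$(y_P-y_Q)N_1=(x_P-x_Q)N_2$, where
\begin{align*}
N_1&=y_P+y_Q+a_1x_Q+a_3,\\
N_2&=x_P^2+x_Px_Q+x_Q^2+a_2(x_P+x_Q)+a_4-a_1y_P .
\end{align*}
As the lines are disjoint, $x_P-x_Q$ and $y_P-y_Q$ are coprime. Hence
\[
\lambda=N_1/(x_P-x_Q)=N_2/(y_P-y_Q)
\]
is a polynomial in $t$. The first fraction for $n=6$, and the second for
$n=7$, show that $t=\mu\lambda+\mathrm{const}$. Now $\lambda$ is the slope of
the chord through $P$ and $-Q$, whose third point is
\[
x=\lambda^2+a_1\lambda-a_2-x_P-x_Q,\qquad y=y_P+\lambda(x-x_P).
\]
This is a solution of the form (II) with $h=\mu$. Its class is $Q-P$, and
$\Gamma^\perp$ embeds in the class group. So different roots give different
solutions. $\square$

\medskip
\textbf{5.2. Comparison with equivariant cohomology.} Let $T$ be the torus
with character lattice $\bigoplus\Z\xi_i$. It acts on $X$ through the adjoint
torus. We use the following standard properties of $H=H_T^*(X;\Z)$; see [AF].

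\begin{itemize}
\item $H$ is free over $S$, and its reduction is $A^*(X)$.
\item Restriction to the fixed points embeds $H$ in $S^\Omega$. In the
Schubert basis this map is triangular, with products of roots on the diagonal.
\item Every $\phi\in H$ satisfies $\phi(\mu)\equiv\phi(s_\beta\mu)$ modulo
$\beta$, for every root $\beta$.
\item With the appropriate sign in the identification $S=H_T^*(\mathrm{pt})$,
the function $\mu\mapsto\mu$ lies in $H$ and reduces to $y_1$.
\end{itemize}

\head{Theorem 8.} \textsl{There is a graded isomorphism $\cR\cong H$ over $S$.
Consequently $A^*(X)$ is the reduction of $\cR$, with $h=y_1$.}

\noindent\textbf{Proof.} Let $K$ be the fraction field of $S$. By Lemma 6,
multiplication by $h$ on $\cR\otimes K$ has the $|\Omega|$ distinct
eigenvalues $\mu\in K$. So $\cR\otimes K=K^\Omega$. Since $\cR$ is finite and
free over the normal ring $S$, we get $\cR\subset S^\Omega$. This inclusion
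preserves degrees, because the minimal primes of $\cR$ are homogeneous.

Let $\mathfrak p\subset S$ be a prime of height one. If it contains no root,
then $\cR_{\mathfrak p}$ is \'etale over $S_{\mathfrak p}$ by Lemma 6. It is
therefore normal, and equals $S_{\mathfrak p}^\Omega$. Otherwise
$\mathfrak p=\langle\beta\rangle$ for a root $\beta$. As $\Omega$ lies on a
sphere, its congruence classes modulo $\beta$ are the sets
$\{\mu,s_\beta\mu\}$. By interpolation, $S_{\mathfrak p}[h]$ contains every
function with $\phi(\mu)\equiv\phi(s_\beta\mu)$ modulo $\beta$. In both cases
$H\subset\cR_{\mathfrak p}$. Since $\cR$ is free,
\[
H\subset\bigcap\cR_{\mathfrak p}=\cR\subset S^\Omega .
\]
By Lemma 5 the determinant of $H\subset\cR$ has degree zero, so it is an
integer. It divides the determinant of $H\subset S^\Omega$, which is a product
of roots. Hence it is $\pm1$. $\square$

\section{Proofs of Theorems 1--7}

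\textbf{6.1. Restriction.} The unknowns are now classes in $A^*(X)$, and we
have to express them in Schubert classes. Over $\overline K$ a solution is
recognized as $C_\mu$ by its value of $h$. However it is parametrized, it
satisfies
\begin{equation}\label{inc}
x=b-ht\ \ (\mathrm I_6),\qquad x=at+b\ \ (\mathrm I_7),\qquad
h(y-z)=(t-v)(x-u)\ \ (\mathrm{II}).
\end{equation}
Let $Z\subset X$ be the orbit of a fixed point under a Levi subgroup. Suppose
that one formula, with coefficients in $H_T^*(Z)$, parametrizes $C_\mu$ for
all fixed points $\mu$ of $Z$. Then (\ref{inc}) holds for this formula at each
fixed point. So it holds over $H_T^*(Z)$, and after reduction over $A^*(Z)$.

Below, $g_i$ denotes the reduced equation of degree $i$, up to sign and
multiples of equations of lower degree. All identities are homogeneous, so
\textsl{we put $h=1$ when we compare the $g_i$ with the $r_i$.}

\medskip
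\textbf{6.2. The cases (I).}

\head{Proof of Theorem 4.} The reduced equations are $c=h^3$, $d=h^6-3h^2b$
and
\[
g_9=2h^9-6h^5b+3hb^2,\qquad g_{12}=(h^6-3h^2b)^2-b^3 .
\]
The fixed points of $X[13456]=\PP^5$ correspond to the exceptional curves
$\xi=\xi_i$, $w=0$. After reduction $x=-\xi t=-ht$ on these, so $b$ vanishes
on $\PP^5$. As $h^4,b$ is a basis of $A^4$, we get $b=\pm y_4$. The minus sign
would make $g_9$ positive, so $b=y_4$. Then $g_9=r_9$ and
$g_{12}=r_9-r_{12}$. $\square$

\head{Proof of Theorem 5.} The reduced equations are $a=h^2$, $b=2hc-h^6$ and
\[
g_{10}=c^2+2hd-3h^4b,\qquad g_{14}=2cd-3h^2b^2,\qquad g_{18}=d^2-b^3 .
\]
The fixed points of the subvariety $Z=E_6/P_6$ of \S2.2 correspond to the
lines of $U'$. By (\ref{up}) and the previous proof, these reduce to
$t=h\lambda-y_4$, $x=h^3\lambda+h^6-3h^2y_4$. So $b|_Z=h^6-2h^2y_4$. Lemma 1
and hard Lefschetz give $\rho(c)=h^4-y_4$, which determines $c$. Comparing
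$g_{10}$ with the relation $r_{10}$ of Lemma 2, and cancelling $2h$,
determines $d$:
\begin{equation}\label{cd}
c=h^5-y_5,\qquad b=h^6-2hy_5,\qquad d=h^9-2h^4y_5-y_9 .
\end{equation}
With these substitutions $g_{10}=r_{10}$, $g_{14}=r_{14}+r_{10}$ and
$g_{18}=r_{18}+(1-2y_5)r_{10}$. $\square$

\medskip
\textbf{6.3. The case (II).} The reduced equations are obtained by equating
\begin{equation}\label{master}
y^2-x^3=-(a\tau+b+3u)q^2+(2z\tau-3u^2)q+z^2-u^3
\end{equation}
with $t^2y$, $t^3x$ or $t^5$. The coefficients of $\tau q^2$ and $q^2$
eliminate $a$ and $b$. We find $v$ and $u$ by restriction. Then Lemma 2 gives
$z$, since $A^*(X)$ has no torsion. Each resulting substitution is an
invertible change of variables over $\Z$, so it only remains to compare the
two ideals.

\head{Lemma 7.} \textsl{Let $X$ be $E_6/P_2$ or $E_8/P_8$, and let $Z$ be the
subvariety of \S2.2 or a translate of it. Suppose that its curves reduce to}
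\[
t=h^2\lambda+h\kappa,\qquad x=\lambda t,\qquad y=(h\lambda^2+c\lambda+d)t,
\]
\textsl{with $\kappa,c,d\in A^*(Z)$. Then $\rho(v)=\kappa-c$ and
$\rho(u)=-d$.}

\noindent\textbf{Proof.} Put $v_0=h(\kappa-c)$ and $u_0=-hd$. Then
$hy=(t-v_0)(x-u_0)-u_0v_0$. By (\ref{inc}), $(v-v_0)x+(u-u_0)t$ is independent
of $\lambda$. By Lemma 1 its coefficient of $\lambda^2$ is
$h^3(\rho(v)-\kappa+c)$. Hard Lefschetz on $Z$ gives the first formula. The
coefficient of $\lambda$ is then $h^3(\rho(u)+d)$, which gives the second.
$\square$

\head{Proof of Theorem 7.} The fixed points of $Z=E_7/P_7$ correspond to the
lines of $U'$. By (\ref{up}), Lemma 7 applies with $c,d$ as in (\ref{cd}) and
$\kappa=h^5-2y_5$. Since $\rho(h^6-y_6)=y_5$ and $\rho(y_{10})=y_9$, we get
\[
v=y_6-h^6,\qquad u=y_{10}-2h^4y_6+h^{10}.
\]
Put $h=1$ and write $q=t^2-pt+s$, so that $p=2v-a$ and $s=v^2-av+b$. Division
by $q$ gives
\[
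t^5=(t+2p)q^2+\bigl((3p^2-2s)t+p^3-4ps\bigr)q+(p^4-3p^2s+s^2)t-ps(p^2-2s).
\]
Comparison with (\ref{master}) gives $a=-1$ and $b=-3u-v-2p$. Hence
$p=2y_6-1$ and $s=y_6^2-3y_{10}$. The other equations are
\begin{align*}
g_{15}&=2z-3p^2+2s,& g_{20}&=3u^2+(3p^2-2s)v+p^3-4ps,\\
g_{24}&=p^4-3p^2s+s^2,& g_{30}&=z^2-u^3+ps(p^2-2s).
\end{align*}
Lemma 2 gives $z=y_{15}-5y_{10}-y_6+1$, and then $g_{15}=r_{15}$. Expanding,
\begin{align*}
g_{20}&=3y_{10}^2+(18y_6-12)y_{10}+10y_6^3-18y_6^2+9y_6-1,\\
g_{24}&=9y_{10}^2+(30y_6^2-36y_6+9)y_{10}+5y_6^4-20y_6^3+21y_6^2-8y_6+1 .
\end{align*}
The two ideals agree, because
\begin{align*}
r_{20}&=g_{20}-g_{15},\qquad\qquad r_{24}=g_{24}+2g_{20}-g_{15},\\
r_{30}&=-g_{30}+(y_6-2)g_{24}+(6y_6-3y_{10}-1)g_{20}\\
&\qquad+(y_{15}+4y_6^2-y_{10}-3y_6)g_{15}.\qquad\square
\end{align*}

\head{Proof of Theorem 3.} Let $c_1,c_2,c_3$ be the elementary symmetric
functions of three of the $\xi_i$. The conic $\eta=c_1\xi^2-c_2\xi+c_3$ passes
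through the three corresponding points, so it lifts to a curve in $U$ with
parameter $\xi$. By Lemma 4, $wt,wx,wy$ are cubics beginning with
$\eta^2-e\xi^2\eta$, $-\xi\eta^2$ and $\eta^3$. So the top terms of $t,x,y$ on
the conic are
\[
(c_1-e)(-c_1\xi),\qquad(-c_1\xi)^2,\qquad(-c_1\xi)^3,
\]
and the conic is $C_{c_1-e}$. The roots $c_1$ are the fixed points of
$Z=Gr(3,6)$. The roots $c_1-e$ are those of its translate by the reflection in
the highest root $e$, which commutes with $SL_6$. The $c_i$ reduce to the
Chern classes $h$, $\sigma[54]$, $\sigma[654]$.

After reduction, with $\lambda=-\xi$, we have
$t=\eta^2/w=h^2\lambda+h(2c_2-h^2)$, $x=\lambda t$ and
$y=(h\lambda^2+c_2\lambda+c_3)t$. Lemma 7 gives
\[
v=y_3-h^3,\qquad u=-y_4 .
\]
Put $h=1$. The first equation is $a=-1$, and with $p=2v+1$ we have
\[
t^2y=(\tau+p)q^2+\bigl((v^2-b+p)\tau+z-bp\bigr)q+z(p\tau+v^2-b).
\]
Hence $b=-3u-p$, so that $v^2-b=y_3^2-3y_4$. The other equations are
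\begin{align*}
g_6&=v^2-b+p-2z,& g_8&=3u^2+z-bp,\\
g_9&=-zp,& g_{12}&=z^2-u^3-z(v^2-b).
\end{align*}
Lemma 2 gives $z=-y_6$. Then $g_6=r_6$, $g_8=r_8-r_6$, $g_9=r_9$ and
$g_{12}=r_{12}+y_6r_6-r_9$. $\square$

\head{Proof of Theorem 6.} We use two families of curves on $U$.

(i) Take the line of $U'$ with $h=\mu$, and its negative for the group law,
with parameter $\lambda=t'$. By the leading terms,
$t=-x'-\xi_7t'+\mathrm{const}=(\mu-\xi_7)\lambda+\mathrm{const}$. By
(\ref{up}) the reduction is
\[
t=h\lambda-\sigma[2456],\qquad x=\lambda^2-c\lambda-d,\qquad y=\lambda x,
\]
with $c,d$ as in the proof of Theorem 4.

(ii) Take $\xi=\xi_i$, $\zeta=0$, with parameter $\lambda=w$. Since $wt$
begins with $(\xi-e)\eta^2$, we have $t=(\xi_i-e)\lambda+\mathrm{const}$. By
Lemma 4 the reduction has
\begin{align*}
x&=\lambda^2+3h^3\lambda+3h^6,\\
y&=\lambda^3+5h^3\lambda^2+10h^6\lambda+10h^9=(\lambda+2h^3)(x+h^6)+2h^9 .
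\end{align*}

In both families $\lambda$ has weight $3$, so $x$ and $y$ are monic before
reduction too. Thus the curves are the $C_{\mu-\xi_7}$ and the $C_{\xi_i-e}$.
The negatives of these roots are the fixed points of the Grassmannians
$E_6/P_1$ and $\PP^6$ of the subdiagrams $E_6$ and $A_6$. So our curves belong
to the translates of these two subvarieties by $-1\in W$, and translation does
not change the restriction of a class.

The diagram symmetry $E_6/P_6\cong E_6/P_1$ takes $\sigma[2456]$ to
$\sigma[2431]$. So (i) shows that $v=-y_4$ and $u=0$ on $E_6/P_1$, and (ii)
shows that $u=-h^6$ on $\PP^6$. Restriction to $E_6/P_1$ is injective on
$A^4$, and its kernel on $A^6$ is spanned by $\sigma[765431]$. Using
(\ref{chev}) we get
\[
v=-y_4,\qquad u=-\sigma[765431]=y_6+2h^2y_4-h^6 .
\]
Put $h=1$. Again $a=-1$, and $t^3=(\tau+p)q+M\tau+N$, where
\[
p=3v+1,\qquad M=3v^2+p-b,\qquad N=v^3-bp .
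\]
Compare $(q+u)t^3$ with (\ref{master}). This gives $b=-3u-p$, so that
$M=3y_6+3y_4^2-1$, and
\[
g_9=M+u-2z,\quad g_{12}=3u^2+up+N,\quad g_{14}=uM,\quad
g_{18}=z^2+u^2(2u+p).
\]
Here $ug_{12}$ has been added to the constant term $z^2-u^3-uN$. Lemma 2 gives
$z=-y_9$. Then $r_9=g_9$, $r_{12}=g_{12}$, $r_{14}=g_{14}+g_9$ and
\[
r_{18}=g_{18}+(3y_4+7)g_{14}+(9y_6+9y_4-2)g_{12}+(4y_9+1-g_9)g_9.\qquad\square
\]

\textbf{6.4. Type $F_4$.} The group $F_4$ is the fixed group of the diagram
involution of $E_6$. The variety $F_4/P_4$ is a smooth hyperplane section of
$E_6/P_6$ [LM], and $F_4/P_1$ is the $F_4$-orbit of the base point of
$E_6/P_2$. In both cases $h$ restricts to $h$. A bar marks the generators and
relations for $E_6$.

\head{Proof of Theorem 2.} By the Lefschetz hyperplane theorem, the inclusion
is an isomorphism on $H_8$ and $H_{14}$. Each of the two varieties has two
Schubert fourfolds, both of degree one, so their classes correspond. The
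fourfold $X[3234]$ lies in the $\PP^5$ of the subdiagram $C_3$. Every linear
$\PP^5$ in $E_6/P_6$ has the class of $X[13456]$, since the other Schubert
fivefold has degree two. So $X[3234]$ corresponds to $X[3456]$, and $\bar y_4$
restricts to $h^4-y_4$. Under this substitution
\[
\bar r_9=hr_8,\qquad\bar r_{12}=r_{12}-(9y_4+h^4)r_8 .
\]
Thus the class $r_8\in H_{14}(F_4/P_4)$ pushes forward to $\bar r_9=0$. Hence
$r_8=0$, and so $r_{12}=0$. The ring in the theorem is a quotient of
$A^*(E_6/P_6)$, so it satisfies the hypothesis of Lemma 3. Its map to
$A^*(F_4/P_4)$ is onto in the top degree, because the class of a line
restricts to the class of a point. Lemma 3b) finishes the proof. $\square$

\head{Proof of Theorem 1.} On $F_4/P_1$, formula (\ref{chev}) gives
\begin{gather*}
h^3=2y_3,\qquad hy_3=\sigma[2321]+2y_4,\qquad h^2y_4=\sigma_{0120}+2y_6,\\
y_3^2=\tfrac12h^3y_3=3\sigma_{0120}+4y_6,\qquad
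hy_6=\sigma_{0100}+\sigma_{1000},\\
y_3y_4=\tfrac12h^3y_4=\sigma_{0100}+hy_6 .
\end{gather*}
The involution fixes $F_4/P_1$ pointwise and exchanges $\bar y_3$ with
$h^3-\bar y_3$. So $\bar y_3$ restricts to $y_3$. The class $\bar y_4$
vanishes on $X[2321]$, which lies in the quadric of the subdiagram $D_4$. So
it restricts to a multiple $jy_4$. Both $\bar y_4$ and $h\bar y_3-\bar y_4$
are Schubert classes, whence $0\le j\le2$. Restricting $\bar r_6$ gives
\[
2\bar y_6=(3j-3)\sigma_{0120}+(6j-4)y_6 .
\]
So $j=1$, and $\bar y_6$ restricts to $y_6$. With $\bar y_i=y_i$ we have
\begin{align*}
\bar r_6&=r_6+h^3r_3,& \bar r_8&=r_8+h^2r_6+(2h^2y_3-3hy_4)r_3,\\
\bar r_9&=y_6r_3,& \bar r_{12}&=-r_{12}.
\end{align*}
Hence the ring in the theorem is $A^*(E_6/P_2)/\langle r_3\rangle$, and it
maps to $A^*(F_4/P_1)$. The image contains $\sigma_{0100}$ and
$\sigma_{1000}$. Now $h\sigma_{1000}=2\sigma_{-1000}+\sigma_{-0100}$, and the
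bases $\{\sigma_\mu\}$ and $\{\sigma_{-\mu}\}$ are Poincar\'e dual. So
$h\sigma_{1000}\sigma_{0100}$ is the class of a point, and Lemma 3b) applies.
$\square$

\section{Remarks}

\textbf{7.1. Earlier proofs.} The proof in [DZ$_1$] has three stages, each
carried out by machine. It computes the cohomology ring of a circle bundle
over $X$, which requires Schubert products far beyond the degrees of the
generators. It finds relations as null vectors of matrices of structure
constants. Finally it removes redundant relations by diagonalizing further
integer matrices. Theorem 8 replaces all three stages. The only Schubert
products computed here are instances of Chevalley's formula and the squares in
Lemma 2, and they serve to name the generators and to pass to $F_4$.

Toda's method [T] starts from the rational invariants of $W$ and the mod $p$
cohomology of $G$. Nakagawa [N] applied it to $E_8/P_8$, and Kaji and Nakagawa
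[KN] related its generators to Schubert classes by divided differences. We use
neither the explicit invariants nor the cohomology of $G$. Iliev and Manivel
[IM] treated $E_6/P_6$ by Schubert calculus, and Chaput, Manivel and Perrin
[CMP] treated both minuscule varieties. Chaput and Perrin [CP] obtained
presentations for the adjoint and coadjoint varieties from a jeu de taquin
rule, with the help of a computer.

\medskip
\textbf{7.2. Sources of the method.} Over $\mathbb C$, the family of \S4 goes
back to the work of Brieskorn and Tyurina on simultaneous resolution; see Katz
and Morrison [KM]. The equations for polynomial sections, and the fact that
their leading coefficients give weights and roots, are central to Shioda's
work on Mordell--Weil lattices [S$_1$]. He studied the scheme of such sections
and its multiplicities in [S$_2$].

For Hermitian symmetric spaces, including $E_6/P_6$ and $E_7/P_7$, Eguchi,
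Warner and Yang [EWY] related curves on deformed Kleinian surfaces to the
Landau--Ginzburg potentials that present the complex cohomology; see also
[KO]. This anticipates cases (I) of Theorem 8 over $\mathbb C$.

Over $\Z$, Shepherd-Barron [SB] used simultaneous resolution to describe
$H^*(G/P;\Z)$ in types $ADE$ by invariants of Weyl groups acting on an
enlarged polynomial ring. This is the closest integral result. It does not
give formulas for the action or the invariants, and we do not use it. The
comparison at primes of height one in \S5.2 follows the idea of [CS] and
[GKM]. What is added here is the explicit integral statement of Theorem 8,
including case (II), and its translation into Schubert classes.

\medskip
\textbf{7.3. Two consequences.} No relation in Theorems 1--7 has a linear term
modulo $2$, so the number of generators is minimal. By Krull's height theorem,
so is the number of relations.

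In case (II), the proof of Lemma 5 shows that
\[
A^*(X)/\langle h\rangle\cong
\Z[t,x,y]/\langle f_0,\partial_tf_0,\partial_xf_0,\partial_yf_0\rangle .
\]
This is the even cohomology of the circle bundle over $X$ with Euler class
$h$, computed in [DZ$_1$] and, additively, in [J]. It explains the terms
$2y_{15}$, $3y_{10}^2$ and $5y_6^4$ in Theorem 7. In characteristic zero, a
link between simple singularities and the quantum cohomology of these
varieties was found by Perrin and Smirnov [PS]. The odd cohomology of the
circle bundles, which [DZ$_1$] also determines, is not needed here and is not
treated.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[AF]}] D. Anderson and W. Fulton, Equivariant cohomology in algebraic
geometry, Cambridge Studies in Advanced Mathematics 210, Cambridge University
Press.

\item[{[C]}] C. Chevalley, Sur les d\'ecompositions cellulaires des espaces
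$G/B$, Proc. Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994.

\item[{[CMP]}] P.-E. Chaput, L. Manivel and N. Perrin, Quantum cohomology of
minuscule homogeneous spaces, arXiv:math/0607492.

\item[{[CP]}] P.-E. Chaput and N. Perrin, On the quantum cohomology of adjoint
varieties, arXiv:0904.4824.

\item[{[CS]}] T. Chang and T. Skjelbred, The topological Schur lemma and
related results, Ann. of Math. 100 (1974), 307--321.

\item[{[DZ$_1$]}] H. Duan and X. Zhao, The Chow rings of generalized
Grassmannians, arXiv:math/0511332.

\item[{[DZ$_2$]}] H. Duan and X. Zhao, Appendix to ``The Chow rings of
generalized Grassmannians'', arXiv:math/0510085.

\item[{[EWY]}] T. Eguchi, N. P. Warner and S.-K. Yang, ADE singularities and
coset models, arXiv:hep-th/0105194.

\item[{[GKM]}] M. Goresky, R. Kottwitz and R. MacPherson, Equivariant
cohomology, Koszul duality, and the localization theorem, Invent. Math. 131
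(1998), 25--83.

\item[{[IM]}] A. Iliev and L. Manivel, The Chow ring of the Cayley plane,
Compositio Math. 141 (2005), 146--160.

\item[{[J]}] D. Juteau, Cohomology of the minimal nilpotent orbit,
arXiv:0704.3417.

\item[{[KM]}] S. Katz and D. R. Morrison, Gorenstein threefold singularities
with small resolutions via invariant theory for Weyl groups,
arXiv:alg-geom/9202002.

\item[{[KN]}] S. Kaji and M. Nakagawa, The Chow rings of the algebraic groups
$E_6$, $E_7$, and $E_8$, arXiv:0709.3702.

\item[{[KO]}] J. Knapp and H. Omer, Matrix factorizations, minimal models and
Massey products, arXiv:hep-th/0604189.

\item[{[LM]}] J. M. Landsberg and L. Manivel, On the projective geometry of
rational homogeneous varieties, Comment. Math. Helv. 78 (2003), 65--100.

\item[{[M]}] Yu. I. Manin, Cubic forms, second edition, North-Holland, 1986.

\item[{[N]}] M. Nakagawa, The integral cohomology ring of
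$E_8/T^1{\cdot}E_7$, arXiv:0911.4793.

\item[{[PS]}] N. Perrin and M. Smirnov, On the big quantum cohomology of
coadjoint varieties, arXiv:2112.12436.

\item[{[S$_1$]}] T. Shioda, Construction of elliptic curves with high rank via
the invariants of the Weyl groups, J. Math. Soc. Japan 43 (1991), 673--719.

\item[{[S$_2$]}] T. Shioda, Gr\"obner basis, Mordell--Weil lattices and
deformation of singularities, I, II, Proc. Japan Acad. Ser. A 86 (2010),
21--26, 27--32.

\item[{[SB]}] N. I. Shepherd-Barron, Weyl group covers for Brieskorn's
resolutions in all characteristics and the integral cohomology of $G/P$,
arXiv:1711.10439.

\item[{[T]}] H. Toda, On the cohomology ring of some homogeneous spaces, J.
Math. Kyoto Univ. 15 (1975), 185--199.
\end{enumerate}

\end{document}
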